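# Gabor frames with sign-changing windows: a short proof by bidiagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Kim and Kim characterized the Gabor frames generated by a continuous window with support $[-\alpha,\alpha]$ and finitely many zeros there, for translation parameters $\alpha\le a<2\alpha$. We give a short, self-contained proof of their whole theorem: necessity, sufficiency, and the support bound for a dual window. Parseval's identity splits the problem into finite bidiagonal matrices, and one elementary lemma estimates their smallest singular values. The proof works for all bounded measurable windows supported in $[-a,a]$. It also shows that two of the four original conditions are redundant.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $a,b>0$, let $\mathcal G(g,a,b)$ be the system
$$g_{m,k}(x)=e^{2\pi i mbx}g(x-ka),\qquad m,k\in\mathbb Z .$$
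It is a *frame* if there are constants $A,A'>0$ such that
$$A\|f\|^2\le\sum_{m,k}|\langle f,g_{m,k}\rangle|^2\le A'\|f\|^2\qquad(f\in L^2(\mathbb R)).$$
In that case the frame operator $Sf=\sum\langle f,g_{m,k}\rangle g_{m,k}$ is invertible and commutes with the shifts $f\mapsto f_{m,k}$. Hence $h=S^{-1}g$ is a *dual window*: it generates a frame, and $f=\sum\langle f,g_{m,k}\rangle h_{m,k}$ for all $f$. It is called the *canonical* dual window [5, §5.2]. This is the only fact from frame theory that we use.

Throughout, $M\ge2$ is an integer, and
$$\frac{M-1}{M}\le ab<\frac{M}{M+1},\qquad d:=\frac1b-a=\frac{1-ab}{b}.$$
In particular,
$$0<d\le a<Md. \tag{1}$$

### The theorem

Let $V_\alpha$ be the set of continuous functions with support $[-\alpha,\alpha]$ and finitely many zeros in that interval. For $g\in V_\alpha$, put $\kappa=\lfloor\alpha/d\rfloor$ and
$$R_n(y)=\frac1{g(y)}\prod_{k=1}^{n-1}\frac{g(y+kd-a)}{g(y+kd)},\qquad
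L_n(y)=\frac1{g(y)}\prod_{k=1}^{n-1}\frac{g(y-kd+a)}{g(y-kd)} .$$

**Theorem A** (Christensen, Kim and Kim [4, Theorem 2.1]). *Let $g\in V_\alpha$ and $\alpha\le a<2\alpha$. Then $\mathcal G(g,a,b)$ is a frame if and only if the following four conditions hold.*

- **(i)** *$|g(x)|+|g(x+a)|>0$ for all $x\in[-a,0]$.*
- **(ii)** *If $n_+\in\{1,\dots,\kappa\}$, $y_+\in(a-\alpha,\ \alpha-n_+d]$, $g(y_+)=0$ and $\lim_{y\to y_+}|R_{n_+}(y)|=\infty$, then $g(y_++n_+d-a)\ne0$.*
- **(iii)** *If $n_-\in\{1,\dots,\kappa\}$, $y_-\in[-\alpha+n_-d,\ \alpha-a)$, $g(y_-)=0$ and $\lim_{y\to y_-}|L_{n_-}(y)|=\infty$, then $g(y_--n_-d+a)\ne0$.*
- **(iv)** *For $y_\pm,n_\pm$ as in (ii) and (iii), $y_++n_+d\ne y_--n_-d+a$.*

*In that case there is a dual window supported in $[-aM,aM]$.*

### Previous work

The case $a=\alpha=1$ is due to the same authors [3]. In [4], sufficiency is proved by solving the Ron–Shen and Janssen duality equations by hand. A dual window is defined on $[-\alpha,\alpha]$ in six stages, so that it cancels the singularities of $R_n$ and $L_n$. It is then extended by an adaptation of [3, Lemma 3.3]. For the proof of that extension, and for necessity, the reader is referred to the arguments in [3]. I know of no other proof of the full theorem.

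Two related results cover parts of it. Lemvig and Nielsen [8] give explicit dual windows when $a=\alpha$ and $g$ has no zeros inside its support. Holighaus [7] describes $S^{-1}$ and the support of the canonical dual in this range of parameters, assuming that the system is a frame. He does not characterize the frame property.

### What is new

We obtain Theorem A from a more general statement that is easier to prove.

**Theorem B.** *Let $g:\mathbb R\to\mathbb C$ be measurable and zero outside $(-a,a)$, with $|g|\le K$ for some $K>0$. Put*
$$\mu=\min_{\substack{n\in\mathbb Z\\ 0\le nd<a}}\ \operatorname*{ess\,inf}_{0\le s<a-nd}\ \max\{|g(s)|,\ |g(s+nd-a)|\}.$$
*Then $\mathcal G(g,a,b)$ is a frame if and only if $\mu>0$. In that case the optimal lower frame bound $A$ satisfies*
$$\frac{\mu^{2M}}{(2K)^{2M-2}}\le bA\le2\mu^2, \tag{2}$$
*and the canonical dual window is supported in $[-aM,aM]$.*

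The main contribution is the proof. It uses no duality equations and does not build a dual window by hand. Necessity and sufficiency are the two sides of a single matrix estimate. To my knowledge, the criterion $\mu>0$, the bounds (2), and the redundancy of (iii) and (iv) are also new.

The compact support of the canonical dual is due to Holighaus [7], and we reprove it in a few lines. Identity (6) below is a form of the Ron–Shen fiberization [9], which we derive directly. Reductions to finite matrices have been used for other windows and parameters, for example in [1, 2, 6].

## 2. A lemma on bidiagonal matrices

Write $|w|$ for the Euclidean norm, and $\sigma(B)=\min_{|w|=1}|Bw|$ for the smallest singular value of a matrix $B$. Rows and columns are numbered from $0$.

**Lemma.** *Let $r\ge1$, and let*
$$B=\begin{pmatrix}u_0&&&\\ v_0&u_1&&\\ &v_1&\ddots&\\ &&\ddots&u_{r-1}\\ &&&v_{r-1}\end{pmatrix}$$
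*be an $(r+1)\times r$ matrix with entries of modulus at most $K$. Put*
$$\nu=\nu(B)=\min_{0\le i\le j<r}\max\{|u_i|,|v_j|\}.$$
*Then $\|B\|\le2K$ and*
$$\frac{\nu^r}{(2K)^{r-1}}\le\sigma(B)\le\sqrt2\,\nu .$$

*Proof.* Each of the two diagonals has norm at most $K$, so $\|B\|\le 2K$.

*Upper bound.* Choose $i\le j$ with $|u_i|,|v_j|\le\nu$. The $j-i$ homogeneous equations $(Bw)_l=0$, $i<l\le j$, involve the $j-i+1$ unknowns $w_i,\dots,w_j$. So they have a solution with $|w|=1$ whose other coordinates are zero. The only entries of $Bw$ that can be nonzero are then $u_iw_i$ and $v_jw_j$. Hence $|Bw|\le\sqrt2\,\nu$.

*Lower bound.* Let $p$ be the first index with $|u_p|<\nu$, or $p=r$ if there is none. Then $|u_i|\ge\nu$ for $i<p$, and the definition of $\nu$ gives $|v_j|\ge\nu$ for $j\ge p$. Deleting row $p$ leaves a square matrix $B'$ that is block diagonal with triangular blocks, and
$$|\det B'|=|u_0\cdots u_{p-1}\,v_p\cdots v_{r-1}|\ge\nu^r .$$
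This number is the product of the $r$ singular values of $B'$, each of which is at most $2K$. Hence $\sigma(B)\ge\sigma(B')\ge\nu^r/(2K)^{r-1}$. ∎

## 3. Proof of Theorem B

**Step 1: splitting into finite matrices.** Let $f\in L^2(\mathbb R)$. Since $g$ vanishes outside $(-1/b,1/b)$,
$$|\langle f,g_{m,k}\rangle|=\Big|\int_0^{1/b}\Phi_k(y)e^{-2\pi i mby}\,dy\Big|,$$
where
$$\Phi_k(y)=\overline{g(y)}\,f(y+ka)+\overline{g(y-1/b)}\,f(y-1/b+ka).$$
Parseval's identity gives
$$b\sum_{m,k}|\langle f,g_{m,k}\rangle|^2=\sum_k\int_0^{a+d}|\Phi_k(y)|^2\,dy. \tag{3}$$

For $x\in[0,d)$, write $x_j=x+jd$. Let $x_0,\dots,x_{r-1}$ be those of these points that lie in $[0,a)$. Then $x_0,\dots,x_r$ are those in $[0,a+d)$. By (1), the number $r=r(x)$ satisfies $1\le r\le M$. Define
$$F_k(x)=\big(f(x_j+(k+j)a)\big)_{j=0}^{r-1}\in\mathbb C^{r},\qquad k\in\mathbb Z. \tag{4}$$

Every real number is uniquely a point $x_j\in[0,a)$ plus a multiple of $a$, so it occurs exactly once as an argument of $f$ in (4). Thus $f\mapsto(F_k)$ only cuts $\mathbb R$ into intervals and translates them. It is a unitary map onto the space of all square-integrable families $F_k(x)\in\mathbb C^{r(x)}$:
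$$\|f\|^2=\sum_k\int_0^d|F_k(x)|^2\,dx. \tag{5}$$

Let $B_x$ be the matrix of the Lemma with
$$u_j=\overline{g(x_j)},\qquad v_j=\overline{g(x_j-a)}\qquad(0\le j<r).$$
Since $x_j-1/b=x_{j-1}-a$, for $0\le j\le r$ we have
$$\Phi_{k+j}(x_j)=\overline{g(x_j)}\,f\big(x_j+(k+j)a\big)+\overline{g(x_{j-1}-a)}\,f\big(x_{j-1}+(k+j-1)a\big).$$
The first term vanishes for $j=r$, because $x_r\ge a$. The second vanishes for $j=0$, because $x_{-1}-a<-a$. So $\Phi_{k+j}(x_j)$ is exactly the $j$-th entry of $B_xF_k(x)$.

Now cut the integral in (3) at the multiples of $d$. On the $j$-th piece, substitute $y=x_j$ and replace the summation index $k$ by $k+j$. This gives
$$b\sum_{m,k}|\langle f,g_{m,k}\rangle|^2=\sum_k\int_0^d|B_xF_k(x)|^2\,dx. \tag{6}$$

**Step 2: the frame property.** The upper frame inequality follows from (5), (6) and $\|B_x\|\le2K$.

The lower inequality holds with constant $A$ if and only if $\sigma(B_x)^2\ge bA$ for almost every $x$. The "if" part is immediate from (5) and (6). For "only if", fix $r$ and $w\in(\mathbb Q+i\mathbb Q)^r$. Take $F_0=w\mathbf 1_E$ and $F_k=0$ for $k\neq0$, where $E$ is any measurable subset of $\{x:r(x)=r\}$. This shows that $|B_xw|^2\ge bA|w|^2$ for almost every $x$ with $r(x)=r$. These $w$ form a countable dense set, so the claim follows.

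The largest admissible constant $A\ge0$ is therefore given by
$$bA=\operatorname*{ess\,inf}_{x\in[0,d)}\sigma(B_x)^2 .$$
As $x$ varies, the pairs $(x_i,x_j)$ with $0\le i\le j<r(x)$ are exactly the pairs $(s,s+nd)$ with $0\le s\le s+nd<a$. Hence
$$\operatorname*{ess\,inf}_{x\in[0,d)}\nu(B_x)=\mu .$$
Since $r\le M$ and $\mu\le K$, the Lemma gives (2). In particular, $A>0$ if and only if $\mu>0$.

**Step 3: the dual window.** Suppose $\mu>0$. By polarization of (6), $S$ acts in the coordinates (4) by
$$F_k(x)\mapsto b^{-1}B_x^*B_xF_k(x).$$
These matrices are invertible for almost every $x$. So a component $F_k$ that vanishes for $f=g$ also vanishes for $f=S^{-1}g$.

The component $F_k$ involves only values of $f$ on $[ka,(k+M)a)$. For $f=g$, and hence for $f=S^{-1}g$, it therefore vanishes unless $-M\le k\le0$. For these $k$, the interval $[ka,(k+M)a)$ lies in $[-aM,aM]$. Thus $S^{-1}g$ is supported in $[-aM,aM]$. ∎

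## 4. Proof of Theorem A

Call $(z_-,z_+,n)$ an *obstruction* if $n\ge0$ is an integer and
$$z_-\le0\le z_+,\qquad g(z_-)=g(z_+)=0,\qquad z_+-z_-=a-nd .$$
Zeros outside the support of $g$ are allowed.

**Corollary C.** *Let $g$ be continuous on $\mathbb R$ and zero outside $(-a,a)$. Then $\mathcal G(g,a,b)$ is a frame if and only if there is no obstruction.*

*Proof.* By continuity, each essential infimum in the definition of $\mu$ is a minimum over $0\le s\le a-nd$. Put $z_+=s$ and $z_-=s+nd-a$. Then $\mu=0$ if and only if there is an obstruction with $nd<a$. The only other possible obstruction has $nd=a$ and $z_\pm=0$, and in that case $(-a,0,0)$ is an obstruction too. Now apply Theorem B. ∎

Let $g\in V_\alpha$ with $\alpha\le a<2\alpha$. Then $g(x)=0$ for $|x|\ge\alpha$, so Theorem B and Corollary C apply. Theorem B supplies the dual window. It remains to match obstructions with conditions (i)–(iv).

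**If one of (i)–(iv) fails, there is an obstruction.** It is given by the following table. In each row, $z_-\le0\le z_+$ follows from $\alpha\le a$ and the stated ranges of $x$ and $y_\pm$.

| Failing condition | $z_-$ | $z_+$ | $n$ |
|---|---|---|---|
| (i) | $x$ | $x+a$ | $0$ |
| (ii) | $y_++n_+d-a$ | $y_+$ | $n_+$ |
| (iii) | $y_-$ | $y_--n_-d+a$ | $n_-$ |
| (iv) | $y_-$ | $y_+$ | $n_++n_-$ |

**If (i) and (ii) hold, there is no obstruction.** Suppose there is one. Choose it with $n$ minimal, and write $z=z_+$. Then
$$g(z)=g(z+nd-a)=0,\qquad 0\le z\le z+nd\le a .$$
By (i), $g(z-a)\ne0$ and $g(z+nd)\ne0$. Hence $n\ge1$ and $a-\alpha<z<\alpha-nd$. In particular $nd<\alpha$, so $n\le\kappa$.

By minimality of $n$, we have $g(z+kd-a)\ne0$ for $1\le k<n$. So the numerator of $R_n(y)$ has a nonzero limit as $y\to z$. The denominator $\prod_{k=0}^{n-1}g(y+kd)$ tends to $0$. It is nonzero for $y\ne z$ near $z$, because $g$ has only finitely many zeros in $(-\alpha,\alpha)$. Thus $|R_n(y)|\to\infty$, and (ii) gives $g(z+nd-a)\ne0$. This is a contradiction.

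Together with Corollary C, these two statements give
$$\text{frame}\ \Longrightarrow\ \text{(i)–(iv)}\ \Longrightarrow\ \text{(i) and (ii)}\ \Longrightarrow\ \text{frame}.$$
This proves Theorem A, and shows that (iii) and (iv) follow from (i) and (ii). ∎

## 5. Two consequences

**Windows without interior zeros.** If $g\in V_\alpha$ has no zeros in $(-\alpha,\alpha)$ and $\alpha\le a<2\alpha$, then any zeros $z_-\le 0\le z_+$ satisfy $z_+-z_-\ge2\alpha>a$. So there is no obstruction. This covers the B-splines $B_N$, $N\ge2$, for $N/2\le a<N$, which are the main application in [4].

**The obstruction curves.** Let $g\in V_\alpha$ and $\alpha\le a<2\alpha$. For zeros $z_-<0<z_+$ with $z_+-z_-<a$, the equation $z_+-z_-=a-nd$ reads
$$b=\frac{n}{(n+1)a-(z_+-z_-)},\qquad n=1,2,\dots$$
All these values satisfy $1/2<ab<1$. Curves of this form appear in [4] as the possible locations of failure. Corollary C shows that the frame property fails at every such point.

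## References

1. A. G. D. Atindehou, Y. B. Kouagou and K. A. Okoudjou, *Frame sets for generalized B-splines*, arXiv:1804.02450.
2. Y. Belov and A. Kulikov, *Frames for compactly supported functions with irrational density*, arXiv:2512.04594.
3. O. Christensen, H. O. Kim and R. Y. Kim, *Gabor windows supported on $[-1,1]$ and compactly supported dual windows*, Appl. Comput. Harmon. Anal. 28 (2010), 89–103.
4. O. Christensen, H. O. Kim and R. Y. Kim, *On Gabor frames generated by sign-changing windows and B-splines*, Appl. Comput. Harmon. Anal. 39 (2015), 534–544; arXiv:1503.02160.
5. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
6. K. Gröchenig and J. Stöckler, *Gabor frames and totally positive functions*, Duke Math. J. 162 (2013), 1003–1031.
7. N. Holighaus, *Structure of nonstationary Gabor frames and their dual systems*, Appl. Comput. Harmon. Anal. 37 (2014), 442–463; arXiv:1306.5037.
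8. J. Lemvig and K. H. Nielsen, *Gabor windows supported on $[-1,1]$ and construction of compactly supported dual windows with optimal frequency localization*, arXiv:1902.04537.
9. A. Ron and Z. Shen, *Weyl–Heisenberg frames and Riesz bases in $L_2(\mathbb R^d)$*, Duke Math. J. 89 (1997), 237–282.
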